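# A short proof that the vector-valued Stein inequality implies superreflexivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Neerven recently proved that every Banach space satisfying Bourgain's vector-valued Stein inequality is superreflexive. We give a one-page proof, which places the Hilbert matrix between two applications of Stein's inequality. The proof also shows that in every non-superreflexive space the Stein constant for $n$ summands grows at least like $\sqrt{\log n}$.

## 1. Introduction

Let $X$ be a real or complex Banach space. Give $\{-1,1\}^d$ the uniform probability, and let $E_k$ be the conditional expectation given the first $k$ coordinates. Let $(r_j)$ be independent Rademacher signs on another probability space. Denote by $\mathfrak s_n(X)$ the least constant $S$ such that
$$
\mathbb E\Big\|\sum_{j=1}^n r_jE_{k_j}u_j\Big\|_{L^2(X)}^2\le S^2\,\mathbb E\Big\|\sum_{j=1}^n r_ju_j\Big\|_{L^2(X)}^2 \tag{1}
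$$
for all $d\ge1$, all $k_1,\dots,k_n\in\{0,\dots,d\}$ and all $u_1,\dots,u_n:\{-1,1\}^d\to X$.

The space $X$ has the *Stein property* if $\sup_n\mathfrak s_n(X)<\infty$. It is *superreflexive* if every Banach space finitely representable in $X$ is reflexive.

**Previous results.** The scalar inequality is due to Stein [9], and Bourgain [1] extended it to UMD spaces. Eskenazis [2] showed that the Stein property implies $K$-convexity, and that together with $\mathrm{UMD}^-$ it implies superreflexivity. Van Neerven [7, Theorem 2.1] proved that the Stein property alone implies superreflexivity. His proof uses:

- the Brunel–Sucheston theory of equal-signs-additive bases, followed by a symmetrisation of the basis;
- estimates for a system of random intervals, in the resulting space and in its dual;
- the self-duality of the Stein property;
- the fact that Brownian paths have infinite strong $2$-variation.

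This is the only earlier proof I know. The subsequent preprint [10] cites [7], but I have not had access to its text.

**What is new.** We give a much shorter proof, which uses none of these ingredients and yields a quantitative statement not contained in [7]. Write $H_m=1+\frac12+\dots+\frac1m$ and $H_0=0$.

**Theorem.** *If $X$ is not superreflexive, then*
$$
\mathfrak s_n(X)^2\ \ge\ \frac{H_n-1}{8\pi}\ \ge\ \frac{\log n-1}{8\pi}\qquad\text{for all } n\ge1.
$$
*In particular, every Banach space with the Stein property is superreflexive. So is every Banach space with $\mathfrak s_n(X)=o(\sqrt{\log n})$.*

The proof uses three textbook facts. Their short proofs are recalled in Section 3.

**(G) Gaussian contraction.** If $\gamma_1,\dots,\gamma_n$ are independent standard real Gaussian variables, $u_1,\dots,u_n$ lie in a Banach space, and $A=(a_{kj})$ is a real $n\times n$ matrix, then
$$
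\mathbb E\Big\|\sum_k\gamma_k\sum_ja_{kj}u_j\Big\|^2\le\|A\|_{\ell^2\to\ell^2}^2\ \mathbb E\Big\|\sum_j\gamma_ju_j\Big\|^2 .
$$

**(H) Hilbert's inequality.** The $n\times n$ matrix with $a_{kj}=1/(j-k)$ for $j\ne k$ and $a_{kk}=0$ has norm at most $\pi$ on $\ell^2$.

**(J) James's criterion** [4, 5]. If $X$ is not superreflexive, $0<\theta<1$, and $\Omega$ is a finite totally ordered set, then there are $x_t\in X$ and $x_s^*\in X^*$ ($s,t\in\Omega$) of norm at most $1$ such that
$$
x_s^*(x_t)=\theta\quad(s\le t),\qquad x_s^*(x_t)=0\quad(s>t).
$$

**Credit.** The idea of applying Stein's inequality twice comes from [7], where it is applied once in a space and once in its dual. The logarithmic growth of the triangular part of the Hilbert matrix is classical [6], and the Hilbert matrix is a known tool in the study of non-superreflexive spaces; see [8]. Step 2 below is a weighted form of a known estimate: Geiss [3] used James's criterion to show that the randomised unconditionality constant of dyadic martingales of length $n$ is at least $c\sqrt n$ in every non-superreflexive space. The new point is Step 1, which shows that the Stein property beats $\sqrt n$ by a logarithmic weight.

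## 2. Proof of the theorem

Fix $n$ and put $S=\mathfrak s_n(X)$. Using binary digits, identify $\{-1,1\}^n$ with
$$
\Omega=\{i2^{-n}:0\le i<2^n\}\subset[0,1).
$$
Then $E_k$ averages over the points of $\Omega$ in each half-open dyadic interval of length $2^{-k}$. Put $\Delta_k=E_k-E_{k-1}$ for $1\le k\le n$. For $u_1,\dots,u_n:\Omega\to X$ define the norm
$$
\|(u_k)_k\|_\gamma=\Big(\mathbb E\Big\|\sum_{k=1}^n\gamma_ku_k\Big\|_{L^2(\Omega;X)}^2\Big)^{1/2}.
$$

### Step 1. An upper bound for every martingale

Inequality (1) remains true with $\gamma_j$ in place of $r_j$. Indeed, take the Gaussians independent of the signs, apply (1) to the functions $|\gamma_j|u_j$, and integrate, noting that $(r_j|\gamma_j|)_j$ has the same law as $(\gamma_j)_j$. Hence, using the triangle inequality for the second estimate,
$$
\|(E_ku_k)_k\|_\gamma\le S\|(u_k)_k\|_\gamma,
\qquad
\|(\Delta_ku_k)_k\|_\gamma\le 2S\|(u_k)_k\|_\gamma. \tag{2}
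$$

Let $(a_{kj})$ be the matrix in (H). Since $\Delta_kE_j=\Delta_k$ for $j\ge k$ and $\Delta_kE_j=0$ for $j<k$, we have
$$
\Delta_k\sum_{j=1}^na_{kj}E_j=\Big(\sum_{j=k+1}^n\frac1{j-k}\Big)\Delta_k=H_{n-k}\,\Delta_k .
$$
Therefore every $f:\Omega\to X$ satisfies
$$
\begin{aligned}
\big\|(H_{n-k}\Delta_kf)_k\big\|_\gamma
&\le 2S\,\Big\|\Big(\sum_ja_{kj}E_jf\Big)_k\Big\|_\gamma &&\text{by (2)}\\
&\le 2\pi S\,\big\|(E_jf)_j\big\|_\gamma &&\text{by (G) and (H)}\\
&\le 2\pi S^2\,\big\|(f,\dots,f)\big\|_\gamma &&\text{by (2)}\\
&=2\pi S^2\sqrt n\,\|f\|_{L^2(\Omega;X)} .
\end{aligned}\tag{3}
$$

### Step 2. A lower bound for one martingale

Suppose that $X$ is not superreflexive and fix $0<\theta<1$. Take $x_t$ and $x_s^*$ from (J), and put $f(t)=x_t$. Then $\|f\|_{L^2(\Omega;X)}\le1$.

Write $\{y\}$ for the fractional part of $y$. Let $s\in\Omega$ and $0\le k\le n$. Among the points of $\Omega$ in the dyadic interval of length $2^{-k}$ containing $s$, the proportion lying strictly to the left of $s$ is $\{2^ks\}$. So
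$$
x_s^*\big(E_kf(s)\big)=\theta\big(1-\{2^ks\}\big).
$$
For $1\le k\le n$ this gives
$$
\big|x_s^*\big(\Delta_kf(s)\big)\big|=\theta\,\big|\{2^ks\}-\{2^{k-1}s\}\big|=\theta\operatorname{dist}(2^{k-1}s,\mathbb Z).
$$
The mean of this quantity over $s\in\Omega$ is $\theta/4$, because the shift $s\mapsto s+2^{-k}\pmod 1$ permutes $\Omega$ and $\operatorname{dist}(y,\mathbb Z)+\operatorname{dist}(y+\frac12,\mathbb Z)=\frac12$. Its mean square is therefore at least $\theta^2/16$.

Apply the functional $x_s^*$ at each point $s$ and use the orthonormality of the $\gamma_k$. We obtain
$$
\begin{aligned}
\big\|(H_{n-k}\Delta_kf)_k\big\|_\gamma^2
&\ge\sum_{k=1}^nH_{n-k}^2\ 2^{-n}\sum_{s\in\Omega}\big|x_s^*\big(\Delta_kf(s)\big)\big|^2\\
&\ge\frac{\theta^2}{16}\sum_{m=0}^{n-1}H_m^2
\ \ge\ \frac{\theta^2}{16}\,n\,(H_n-1)^2 .
\end{aligned}\tag{4}
$$
The last inequality is Cauchy–Schwarz, since $\sum_{m=0}^{n-1}H_m=\sum_{i=1}^n\frac{n-i}{i}=n(H_n-1)$.

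Comparing (3) and (4) gives $\frac\theta4(H_n-1)\le2\pi S^2$. Letting $\theta\uparrow1$ and using $H_n\ge\log n$ proves the theorem. $\qquad\blacksquare$

## 3. The three classical facts

For completeness, here are the standard proofs.

**Proof of (G).** We may assume $\|A\|\le1$. Let $\gamma'$ be an independent copy of $\gamma=(\gamma_j)_j$. The Gaussian vector
$$
g=A^{\mathsf T}\gamma+(I-A^{\mathsf T}A)^{1/2}\gamma'
$$
has identity covariance, so it has the law of $\gamma$. The conditional expectation of $\sum_jg_ju_j$ given $\gamma$ is $\sum_k\gamma_k\sum_ja_{kj}u_j$. Now apply Jensen's inequality. $\square$

**Proof of (H).** Integration by parts gives
$$
a_{kj}=\frac1{2\pi}\int_0^{2\pi}i(\pi-t)\,e^{ikt}\,e^{-ijt}\,dt .
$$
So, up to transposition, the matrix is a compression of the operator of multiplication by $i(\pi-t)$ on $L^2(0,2\pi)$. That operator has norm $\pi$. $\square$

**Proof of (J).** We may take $\Omega=\{1,\dots,N\}$. Let $Y$ be a nonreflexive Banach space finitely representable in $X$, and let $\theta<\eta<1$. By Riesz's lemma there is $z\in Y^{**}$ with $\|z\|<1$ and $\operatorname{dist}(z,Y)>\eta$.

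We choose $y_m^*\in Y^*$ and $y_m\in Y$, of norm at most $1$, by induction on $m$. Put $F=\operatorname{span}\{y_t:t<m\}$. As $F$ is finite-dimensional, the restriction of $z$ to $F^\perp$ has norm $\operatorname{dist}(z,F)>\eta$. So we can choose $y_m^*\in F^\perp$ with $z(y_m^*)=\eta$. Helly's lemma says that an element of the open unit ball of $Y^{**}$ agrees on any finite subset of $Y^*$ with some element of the unit ball of $Y$. So we can choose $y_m$ with $y_s^*(y_m)=z(y_s^*)=\eta$ for all $s\le m$. Then $y_s^*(y_t)$ equals $\eta$ for $s\le t$ and $0$ for $s>t$.

By finite representability there is an embedding $T:\operatorname{span}\{y_1,\dots,y_N\}\to X$ with $\|T\|\le1$ and $\|T^{-1}\|\le\eta/\theta$. Put $x_t=Ty_t$, and let $x_s^*$ be a Hahn–Banach extension of $(\theta/\eta)\,y_s^*\circ T^{-1}$. $\square$
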